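\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\BS}{\mathbb S}
\newcommand{\BF}{\mathbb F}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\trans}{{}^t}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Why it was no spine: a proof by sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pettet and Souto showed that for $n\ge5$ the marked flat $n$-tori whose systoles generate the fundamental group form a non-contractible set. We give a short proof of their theorem. In suitable coordinates this set consists of symmetric matrices, is preserved by sign changes of the coordinates, and contains no diagonal matrix. A single cup product shows that no such set is contractible.
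\end{abstract}
\maketitle

Let $\CT_n$ be the Teichm\"uller space of the torus $\BT^n=\BR^n/\BZ^n$. Its points are the flat metrics of volume one, taken up to diffeomorphisms homotopic to the identity. This space is contractible, and $\SL_n\BZ$ acts on it by pulling back metrics. An equivariant deformation retract of $\CT_n$ is called an {\em equivariant spine}.

The {\em systoles} of $\rho\in\CT_n$ are the non-trivial elements of $\pi_1(\BT^n)=\BZ^n$ whose geodesic representatives are shortest. Ash \cite{Ash} used them to describe a spine, the {\em well-rounded retract}:

\begin{sat}[Ash]\label{well-rounded}
The points of $\CT_n$ whose systoles generate a subgroup of finite index in $\pi_1(\BT^n)$ form an $\SL_n\BZ$-equivariant spine $\CX$.
\end{sat}

Let $\CY\subset\CX$ be the set of points whose systoles generate all of $\pi_1(\BT^n)$. The two sets agree for $n\le4$. Our purpose is to give a simpler proof of the main result of \cite{PS1}:

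\begin{sat}[Pettet--Souto]\label{main}
If $n\ge5$, then $\CY$ is not contractible. In particular, it is not an $\SL_n\BZ$-equivariant spine of $\CT_n$.
\end{sat}

We know of two earlier proofs. In \cite{PS1}, Pettet and Souto find a maximal flat disjoint from $\CY$ and project it to the quotient of $\CT_n$ by a torsion-free subgroup of finite index. Using Mahler's compactness theorem and the Borel--Serre compactification, they obtain a relative cycle there, and they compute its intersection number with a compact nilmanifold. In \cite{PS2} they extend this method to prove that no proper closed invariant subset of $\CX$ is contractible, which gives Theorem \ref{main} again.

We keep the flat of \cite{PS1}, but we view it as the fixed set of a finite group: the group of sign changes of the coordinates. This makes the arithmetic quotient, its compactification and both cycles unnecessary. Theorem \ref{well-rounded} and the cell structure of $\CY$ are not used either. What remains is one inequality, which already appears in \cite{PS1}, and one cup product in a product of projective spaces.

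Fixed sets of finite subgroups were used by Lacoste \cite{Lacoste} and by Fortier Bourque \cite{FB} to show that certain other sets defined by systoles contain no equivariant spine. Ruling out contractibility takes more, because a contraction need not be equivariant. The extra ingredient is the principle, going back to P.~A.~Smith, that a finite $2$-group acting on a reasonable contractible space has a fixed point; see \cite[Chapter III]{Bredon}. We prove the case we need from scratch, by the standard cohomological argument for Borsuk--Ulam theorems on products of spheres; compare \cite{FH,Crabb}. Neither ingredient is new, and our contribution is to observe that together they prove Theorem \ref{main}.

In Section \ref{generalities} we express $\CY$ in terms of symmetric matrices. Section \ref{topology} contains the fixed point lemma, and Section \ref{sec:proof} the proof of the theorem.

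\section{Generalities}\label{generalities}

For a real symmetric $n\times n$ matrix $Q$ and $v\in\BR^n$ we write $Q[v]=\trans vQv$. As usual, we identify $\CT_n$ with the space of positive definite symmetric matrices of determinant one. The matrix $Q$ corresponds to the translation invariant metric in which the geodesics in the class $v\in\BZ^n$ have length $\sqrt{Q[v]}$.

It is convenient to allow any lattice $L\subset\BR^n$ in place of $\BZ^n$. For $Q\in\CT_n$ let $\CS_L(Q)$ be the set of vectors at which $v\mapsto Q[v]$ attains its minimum on $L\setminus\{0\}$, and put
$$\CY_L=\{Q\in\CT_n\mid \CS_L(Q)\ \text{generates}\ L\}.$$
Thus $\CY=\CY_{\BZ^n}$. Passing from $\BZ^n$ to $L$ is only a change of coordinates. Indeed, write $L=C\BZ^n$ with $C\in\GL_n\BR$. Since $(\trans CQC)[v]=Q[Cv]$, and since rescaling a matrix does not change its shortest vectors, we have a homeomorphism
\begin{equation}\label{identification}
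\CY_L\to\CY,\qquad Q\mapsto|\det C|^{-2/n}\ \trans CQC.
\end{equation}

Let $G$ be the group of diagonal matrices $g=\diag(g_1,\dots,g_n)$ with $g_i=\pm1$. It acts on symmetric matrices by $Q\mapsto gQg$, which multiplies the $(i,j)$ entry by $g_ig_j$. This action preserves $\CT_n$, and its fixed points are the diagonal matrices.

\section{Some topology}\label{topology}

Cohomology is taken with coefficients in $\BF_2=\BZ/2\BZ$. We use two textbook facts, for which see \cite[Section 3.2]{Hatcher}.

\begin{itemize}
\item[(a)] The cohomology ring of $(\BR P^n)^n$ is
$$\BF_2[t_1,\dots,t_n]/(t_1^{n+1},\dots,t_n^{n+1}),$$
where $t_i$ is pulled back from the non-zero class in $H^1$ of the $i$-th factor.
\item[(b)] If open sets $U_1,\dots,U_d$ cover a space $B$, and $u_k\in H^1(B)$ restricts to zero on $U_k$ for every $k$, then $u_1\cdots u_d=0$. (Each $u_k$ comes from $H^1(B,U_k)$, so the product comes from $H^d(B,B)=0$.)
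\end{itemize}

\begin{lem}\label{fixed}
Let $n\ge2$. Every contractible $G$-invariant set $Z$ of real symmetric $n\times n$ matrices contains a diagonal matrix.
\end{lem}

\begin{proof}
Let $G$ act freely on the product of spheres $E=(\BS^n)^n$ by $gx=(g_1x_1,\dots,g_nx_n)$. The quotient is $B=(\BR P^n)^n$. There is a continuous map $f:E\to Z$ with $f(gx)=gf(x)g$. To construct it, lift a finite cell structure from $B$ to $E$, so that $G$ permutes the cells freely, and proceed skeleton by skeleton. Extend $f$ over one cell in each orbit, which is possible because $Z$ is contractible, and over the other cells by equivariance.

The entries of the matrix $f(x)$ satisfy
\begin{equation}\label{sign}
f_{ij}(gx)=g_ig_jf_{ij}(x).
\end{equation}
Hence for $i<j$ the condition $f_{ij}\neq0$ defines an open subset $U_{ij}$ of $B$. We claim that $t_i+t_j$ restricts to zero on $U_{ij}$. A loop in $U_{ij}$ lifts to a path in $E$ from some $x$ to some $gx$. The function $f_{ij}$ does not vanish on this path, so it has the same sign at both ends, and \eqref{sign} gives $g_i=g_j$. The class $t_k$ takes the value $0$ on the loop if $g_k=1$, and the value $1$ if $g_k=-1$. Therefore $t_i+t_j$ vanishes on every loop in $U_{ij}$, which proves the claim.

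If $Z$ contained no diagonal matrix, the sets $U_{ij}$ would cover $B$, and (b) would give
$$\prod_{i<j}(t_i+t_j)=0\quad\text{in}\ H^*(B).$$
But this product is a non-zero polynomial of degree $n-1$ in each variable, so by (a) it is non-zero in $H^*(B)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We recall the statement.

\begin{named}{Theorem \ref{main}}
If $n\ge5$, then $\CY$ is not contractible. In particular, it is not an $\SL_n\BZ$-equivariant spine of $\CT_n$.
\end{named}

Consider the lattice
$$L=\BZ^n\cup\left(\BZ+\tfrac12\right)^n,$$
which contains $\BZ^n$ with index two. Up to scale it is the lattice used in \cite{PS1}, where Martin Henk is thanked for providing a point of $\CX\setminus\CY$.

\begin{lem}\label{plane}
For $n\ge5$, the set $\CY_L$ is $G$-invariant and contains no diagonal matrix.
\end{lem}

Lemmas \ref{fixed} and \ref{plane} show that $\CY_L$ is not contractible. By \eqref{identification}, neither is $\CY$. Since $\CT_n$ is contractible, $\CY$ cannot be a deformation retract of it, equivariant or otherwise. So Theorem \ref{main} will be proved once we have checked Lemma \ref{plane}.

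\begin{proof}[Proof of Lemma \ref{plane}]
Every $g\in G$ preserves $L$, and $(gQg)[gv]=Q[v]$. Hence $\CS_L(gQg)=g\,\CS_L(Q)$, and $\CY_L$ is $G$-invariant.

Now let $Q=\diag(a_1,\dots,a_n)\in\CT_n$. Let $a_k>0$ be the smallest of the $a_i$, and let $e_k\in L$ be the $k$-th standard basis vector. If $v\in L\setminus\BZ^n$, then every coordinate of $v$ has absolute value at least $\frac12$. As $n\ge5$, we get
$$Q[v]=\sum_{i=1}^na_iv_i^2\ \ge\ \frac n4\,a_k\ >\ a_k=Q[e_k].$$
Thus $\CS_L(Q)$ lies in the proper subgroup $\BZ^n$ of $L$, and $Q\notin\CY_L$.
\end{proof}

\begin{bem}
The same two lemmas show that $\CY_L$ has no contractible subset invariant under the finite group $G$, whether closed or not. On the other hand, the methods of \cite{PS1,PS2} give information that we do not recover, namely about the top homology of arithmetic quotients and the minimality of $\CX$.
\end{bem}

\end{document}
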